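\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\me}{\operatorname{meas}}
\newcommand{\Phrand}{\Phi_T^{\mathrm{rand}}}
\newcommand{\lo}{\mathrm{low}}
\newcommand{\hi}{\mathrm{high}}

\begin{document}

\title[Discrepancy bounds over convex sets]{Discrepancy bounds over convex sets for $L$-functions near the critical line}
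\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma_T=\frac12+\frac1{G(T)}$ with $\log\log T\le G(T)\le\log T$. We prove that the distribution of $\log\zeta(\sigma_T+it)$ for $t\in[T,2T]$ differs from that of its random model by $O\big((G(T)/\log T)^{3/4}(\log G(T))^{-1/2}\big)$ on every convex set. This improves a theorem of Lee, which gives $O\big((G(T)/\log T)^{1/2}\log\log T\big)$ for rectangles and $G(T)\le \log T/(\log\log T)^2$. Under Lee's assumptions our bound holds for the joint distribution of several $L$-functions when $G(T)\le c\log T/\log\log\log T$, and with one more term in the remaining range. We also bound the total variation distance for one-dimensional marginals, and we lengthen the asymptotic expansion in Selberg's central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X(p)$, indexed by the primes, be independent random variables uniformly distributed on the unit circle, and extend $\X$ to a completely multiplicative function. For $\sigma>\frac12$ the almost surely convergent product
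$$\zeta(\sigma,\X)=\prod_p\bigg(1-\frac{\X(p)}{p^\sigma}\bigg)^{-1}$$
is the standard model for $\zeta(\sigma+it)$. We study the accuracy of this model as $\sigma$ approaches $\frac12$. It is usually measured by the discrepancy
$$\D_\zeta(\sigma):=\sup_{\mathcal B}\bigg|\frac1T\me\{t\in[T,2T]:\log\zeta(\sigma+it)\in\mathcal B\}-\P\big(\log\zeta(\sigma,\X)\in\mathcal B\big)\bigg|,$$
where $\mathcal B$ runs over the rectangles, bounded or not, with sides parallel to the axes. Logarithms are defined by continuous variation from the right. We write $\D^*_\zeta(\sigma)$ for the same supremum over all convex Borel sets, so that $\D_\zeta(\sigma)\le\D^*_\zeta(\sigma)$.

For fixed $\frac12<\sigma<1$, Harman and Matsumoto \cite{HM} saved a power of $\log T$, and Lamzouri, Lester and Radziwi\l\l~\cite{LLR} proved that $\D_\zeta(\sigma)\ll(\log T)^{-\sigma}$. Now put
$$\sigma_T:=\frac12+\frac1{G(T)}.$$
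Ha and Lee \cite{HL} saved a power of $\log T$ on this line when $G(T)\le(\log T)^{1/2-\varepsilon}$. The bound
\begin{equation}\label{Lee bound}
\D_\zeta(\sigma_T)\ll\bigg(\frac{G(T)}{\log T}\bigg)^{1/2}\log\log T
\end{equation}
was obtained by Lamzouri and Lee \cite{LL} for $\log\log T\le G(T)\le\sqrt{\log T}/\log\log T$, and by Lee \cite{Lee} up to $G(T)=\log T/(\log\log T)^2$, where it becomes trivial. We raise the exponent, replace the logarithmic loss by a gain, reach the distance $1/\log T$ from the critical line, and allow all convex sets.

\begin{thm}\label{thm zeta}
For $\log\log T\le G(T)\le\log T$ we have
$$\D^*_\zeta(\sigma_T)\ll\bigg(\frac{G(T)}{\log T}\bigg)^{3/4}\frac1{\sqrt{\log G(T)}}.$$
\end{thm}

For example, at the end of Lee's range this gives $O((\log\log T)^{-2})$.

We turn to several $L$-functions $L_1,\dots,L_J$. Our assumptions are those of \cite{Lee}.
\begin{enumerate}
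\item[A1:] For $\re s>1$ we have $L_j(s)=\prod_p\prod_{i=1}^d(1-\alpha_{j,i}(p)p^{-s})^{-1}$, with $|\alpha_{j,i}(p)|\le p^\eta$ and a fixed $0\le\eta<\frac12$.
\item[A2:] For some integer $m\ge0$, the functions $(s-1)^mL_j(s)$ are entire of finite order.
\item[A3:] There are $Q,\lambda_l>0$, $\re\mu_l\ge0$ and $|\omega_0|=1$, common to all $j$, such that $\Lambda_j(s)=L_j(s)Q^s\prod_{l=1}^k\Gamma(\lambda_ls+\mu_l)$ satisfies $\Lambda_j(s)=\omega_0\overline{\Lambda_j(1-\bar s)}$.
\item[A4:] $\sum_{p\le x}\sum_{i}|\alpha_{j,i}(p)|^2\ll_\varepsilon x^{1+\varepsilon}$ for every $\varepsilon>0$.
\item[A5:] For some $\kappa>0$ and all $\sigma\ge\frac12$, each $L_j$ has $O(T^{1-\kappa(\sigma-1/2)}\log T)$ zeros with $\re s\ge\sigma$ and $0\le\im s\le T$.
\item[A6:] Write $\log L_j(s)=\sum_n\beta_{L_j}(n)n^{-s}$. There are constants $\xi_j>0$ and $c_{j,k}$ with
$$\sum_{p\le x}\frac{\beta_{L_j}(p)\overline{\beta_{L_k}(p)}}p=\delta_{j,k}\xi_j\log\log x+c_{j,k}+O\bigg(\frac1{\log x}\bigg).$$
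\end{enumerate}
They hold for $\zeta$, in which case A5 is Selberg's density theorem \cite{Sel}. Put
$$\Lv(s):=(\log L_1(s),\dots,\log L_J(s))\in\C^J=\R^{2J},$$
and define $\Lv(s,\X)$ by replacing each $\alpha_{j,i}(p)$ with $\alpha_{j,i}(p)\X(p)$. Let $\Phi_T$ be the distribution of $\Lv(\sigma_T+it)$ for $t$ uniform in $[T,2T]$, let $\Phrand$ be that of $\Lv(\sigma_T,\X)$, and let
$$\D^*(\sigma_T):=\sup_{\mathcal B}|\Phi_T(\mathcal B)-\Phrand(\mathcal B)|,$$
where $\mathcal B$ runs over the convex Borel sets in $\R^{2J}$. The main theorem of \cite{Lee} is the bound \eqref{Lee bound} for boxes in $\R^{2J}$. We improve it as follows.

\begin{thm}\label{thm disc}
Assume A1--A6. There is $c>0$ such that, for $\log\log T\le G(T)\le\log T$,
$$\D^*(\sigma_T)\ll\bigg(\frac{G(T)}{\log T}\bigg)^{3/4}\frac1{\sqrt{\log G(T)}}+\frac{e^{-c\log T/G(T)}}{(\log G(T))^{1/4}}.$$
The second term may be omitted if $G(T)\le c\log T/\log\log\log T$.
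\end{thm}

Since $\Phi_T$ is carried by a union of curves, no such bound holds for all Borel sets. For one-dimensional marginals such as $\log|L_j|$ and $\arg L_j$, however, all Borel sets can be allowed.

\begin{thm}\label{thm TV}
Under the assumptions of Theorem \ref{thm disc}, uniformly for unit vectors $\eb\in\R^{2J}$ and Borel sets $\mathcal B\subset\R$,
$$\Phi_T(\{z:\eb\cdot z\in\mathcal B\})=\Phrand(\{z:\eb\cdot z\in\mathcal B\})+O\big((G(T)/\log T)^{1/4}\big).$$
\end{thm}

Let $N=\log T/G(T)$. The proof of \eqref{Lee bound} compares the Fourier transforms of $\Phi_T$ and $\Phrand$ at frequencies up to some $\Delta$, and then loses $1/\Delta$ in smoothing. Mean values of Dirichlet polynomials reach only $\Delta\asymp\sqrt N$, which accounts for the exponent $\frac12$. We use in addition that $t\mapsto\Lv(\sigma_T+it)$ is, for most $t$, a smooth curve. When it crosses the boundary of $\mathcal B$ transversally, the smoothing errors on the two sides cancel. Only the nearly tangential crossings remain, and they contribute $\Delta^{-3/2}$. To avoid logarithmic losses, we keep in every error term a weight concentrated near the boundary of $\mathcal B$.

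Several tools come from earlier work. Splitting the primes into blocks with Taylor expansions of different lengths is due to Harper \cite{Har} and Radziwi\l\l\ and Soundararajan \cite{RS}. Dong, Feng and Wang \cite{DFW} use such a splitting for the discrepancy of quadratic $L$-values away from the critical line. Localizing a prime sum by band-limited functions, also inside a twisted moment of $\zeta$, appears in the work of Arguin, Bourgade and Radziwi\l\l~\cite{ABR} and of Hagen and Heap \cite{HH}. Theorem \ref{thm approx} below follows the argument of Bombieri and Hejhal \cite{BH}. The cancellation at transversal crossings is obtained by the integration by parts familiar from the method of stationary phase.

We do not claim that the exponent $\frac34$ is optimal. For fixed $\sigma$ it is known that $\D_\zeta(\sigma)=\Omega(T^{1-2\sigma-\varepsilon})$, see \cite{LLR}, and $T^{1-2\sigma_T}=e^{-2N}$. So the discrepancy may well be exponentially small in $N$, but we have not been able to prove this.

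We end with an application to Selberg's central limit theorem. Fix real $a_j,b_j,c_j,d_j$, let $\psi_{j,T}=\xi_j\log G(T)$, and let $\mathcal R_T\subset\C^J$ be the box on which $z_j/\sqrt{\pi\psi_{j,T}}\in[a_j,b_j]+i[c_j,d_j]$ for all $j$. Lee \cite[Corollary 1.4]{Lee} proved that if $B>0$ is fixed and $G(T)=\log T/(\log\log T)^{2+B}$, then
\begin{multline}\label{expansion}
\Phi_T(\mathcal R_T)=\sum_{\sum_j(k_j+l_j)<B}b_{\mathbf k,\mathbf l}\prod_{j=1}^J\psi_{j,T}^{-\frac{k_j+l_j}2}\int_{a_j}^{b_j}e^{-\pi u^2}\mathcal H_{k_j}(\sqrt\pi u)\,du\int_{c_j}^{d_j}e^{-\pi v^2}\mathcal H_{l_j}(\sqrt\pi v)\,dv\\+O\big((\log\log T)^{-B/2}\big).
\end{multline}
Here $\mathbf k,\mathbf l\in\mathbb Z_{\ge0}^J$, the $\mathcal H_n$ are the Hermite polynomials, and the $b_{\mathbf k,\mathbf l}$ are constants.

\begin{cor}\label{cor CLT}
Assume A1--A6, and let $G(T)=\log T/(\log\log T)^A$ with a fixed $A>0$. Then \eqref{expansion} holds with $B=1+\frac32A$.
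\end{cor}

The earlier result requires $A>2$ and gives $B=A-2$.

\section{Mean values of functions of a Dirichlet polynomial}\label{sec mean}

From now on $T$ is large, $G=G(T)$ lies in $[\log\log T,\log T]$, and
$$N:=\frac{\log T}G\ge1,\qquad V:=\log G.$$
Implied constants and the positive constants $c,C$, which may change from line to line, depend only on $L_1,\dots,L_J$. We write $a\cdot b$ for the real inner product and $\|\cdot\|_q$ for the norm of $L^q(\P)$. The symbols $\E_T$ and $\P_T$ refer to $t$ uniform in $[T,2T]$, and inside them $\X(n)$ stands for $n^{-it}$.

Fix a smooth $g:\R\to[0,1]$ with $g(u)=1$ for $u\le\frac12$ and $g(u)=0$ for $u\ge1$. Put
$$\theta:=\min\{\kappa/2,10^{-4}\},\qquad x:=T^\theta,\qquad\eta':=(1-2\eta)/8,\qquad Y:=(\log T)^{10/\eta'}.$$
Let $\mathcal N$ consist of the primes up to $x$ and the prime powers up to $Y$. With $\bb(n)=(\beta_{L_j}(n))_{j\le J}$ define
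$$P_\nu:=\sum_{n\in\mathcal N}\frac{\bb(n)\X(n)}{n^{\sigma_T}}\,g\bigg(\frac{\log n}{\log x}\bigg)\bigg(\frac{-i\log n}G\bigg)^\nu,\qquad P:=P_0,\qquad S:=(P,P_1,P_2)\in\R^{6J}.$$
When $\X(n)=n^{-it}$, the operator $G^{-1}d/dt$ takes $P$ to $P_1$ and $P_1$ to $P_2$.

A \emph{height function} is a function $\varphi:\R^{2J}\to\R$, with Lipschitz constant bounded in terms of $J$, such that
$$\varphi(z+s\eb)=\varphi(z)+s\qquad(z\in\R^{2J},\ s\in\R)$$
for some unit vector $\eb$, called its direction. At a point of $\R^{6J}$ we evaluate $\varphi$ on the first of the three components. Define
\begin{align*}
w(z,z_1,z_2)&:=(1+|\varphi(z)|)^{-2}(1+|z_1|+|z_2|)^4,\\
\omega(z,z_1,z_2)&:=\omega_1(z)\big((1+|z_1|)(1+|z_2|)\big)^{-2J-5},\qquad\omega_1(z):=V^{-J}(1+|z|/\sqrt V)^{-2J-5}.
\end{align*}
Let $\log y$ be the largest power of $2$ not exceeding $\sqrt{\log T}$. A random variable is \emph{high} if it depends only on the $\X(p)$ with $p>y$. A \emph{short polynomial} is a sum $F=\sum c_{m,n}\X(m)\overline{\X(n)}$ over coprime $m,n$ with $mn\le T^{50\theta}$, such that $\sum|c_{m,n}|\le T^{50\theta}$. Termwise integration gives
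\begin{equation}\label{short}
\E_TF=\E F+O(T^{-1/2}).
\end{equation}
Finally, $|\nabla^n\Psi|$ denotes the norm of the $n$-th derivative of $\Psi$ as an $n$-linear form. The aim of this section is the following theorem.

\begin{thm}\label{thm mean}
There is a constant $c_0>0$ such that the following hold with $\Delta:=c_0\sqrt N$, uniformly for height functions $\varphi$.
\begin{enumerate}
\item[(i)] If $\Psi:\R^{6J}\to\R$ is smooth and $|\nabla^n\Psi|\ll\Delta^nw$ uniformly in $n\ge1$, then
$$\E_T\Psi(S)=\E\Psi(S)+O(e^{-c\sqrt N}V^{-1/2}).$$
\item[(ii)] If $H_1,H_2\ge0$ are Borel functions, $H_1(a)\ll H_2(a+b)$ for $|b|\le1/\Delta$, and $H_2\ll\Delta w$, then
$$\E_TH_1(S)+\E H_1(S)\ll\int_{\R^{6J}}H_2\,\omega+e^{-c\sqrt N}V^{-1/2}.$$
\item[(iii)] If $G>(\log T)^{3/4}$, there is a positive short polynomial $W\gg w(S)$ such that $\|W\|_2\ll1$, and $\E[WF]\ll V^{-1/2}\|F\|_2$ for every high $F\ge0$.
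\end{enumerate}
Parts (i) and (ii) also hold for $\varphi=0$, if the factor $V^{-1/2}$ is deleted.
\end{thm}

We use $\Delta\gg1$ without further comment.

\subsection{Lemmas}
Put $A(p)=\sum_{j,i}|\alpha_{j,i}(p)|^2\ll p^{2\eta}$. By A1 we have $|\bb(n)|\ll n^\eta$, and $|\bb(p^r)|\le p^{(r-2)\eta}A(p)$ for $r\ge2$. Hence, by A4,
\begin{equation}\label{powers}
\sum_p\bigg(\sum_{r\ge2}\frac{|\bb(p^r)|}{p^{r(1/2-\eta')}}\bigg)^2\ll\sum_p\frac{A(p)}{p^{1+4\eta'}}\ll1.
\end{equation}
We recall Hoeffding's inequality. If $Y_p$ are independent real random variables with mean zero and $B=\sum_p\|Y_p\|_\infty^2$, then
\begin{equation}\label{Hoeffding}
\E\exp\Big(\sum_pY_p\Big)\le e^{B/2},\qquad\Big\|\sum_pY_p\Big\|_q\ll\sqrt{qB}\quad(q\ge1).
\end{equation}

\begin{lem}\label{lem density}
The random vector $S$ has a density which is $O(\omega)$. If $G>(\log T)^{3/4}$, then the part $P^\lo$ of $P$ with $n\le y$ has a density which is $O(\omega_1)$.
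\end{lem}

\begin{proof}
Let $H=\min\{10G/\eta',\frac18\log x\}$. Then $H\asymp G$, $e^H\ge Y$ and $e^{4H}\le\sqrt x$. Write $S=S'+S''$, where $S'$ comes from the powers of the primes with $\log p\in(G^{1/5},G^{1/4}]\cup(H,2H]$. For $a=(a_0,a_1,a_2)\in\C^{3J}$, the term $n=p\le\sqrt x$ contributes $\re(u_p\X(p))$ to $a\cdot S$, where
$$u_p=p^{-\sigma_T}\sum_j\beta_{L_j}(p)Q_j\bigg(\frac{\log p}G\bigg),\qquad Q_j(\lambda)=\sum_{\nu=0}^2\overline{a_{\nu,j}}(-i\lambda)^\nu.$$
By A6 and partial summation,
$$\sum_{H<\log p\le2H}|u_p|^2=\sum_j\xi_j\int_{H/G}^{2H/G}|Q_j(\lambda)|^2e^{-2\lambda}\frac{d\lambda}\lambda+O\bigg(\frac{|a|^2}H\bigg)\gg|a|^2.$$
No higher power of these primes lies in $\mathcal N$, and they satisfy $|u_p|\le\varepsilon|a|$ for any fixed $\varepsilon>0$ and large $T$. The Bessel function satisfies $|J_0(u)|\le(1+u^2)^{-c}$ for real $u$. By concavity of the logarithm,
$$\prod_{H<\log p\le2H}|J_0(|u_p|)|\le(1+\varepsilon^2|a|^2)^{-c/\varepsilon^2}\ll(1+|a|)^{-6J-2}$$
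once $\varepsilon$ is small enough. This bounds $|\E e^{ia\cdot S'}|$ for all $a$.

Now let $|a|\le\sqrt G$ and $G^{1/5}<\log p\le G^{1/4}$. The contribution $Y_p$ of all powers of $p$ to $a\cdot S$ has mean zero, modulus at most $1$ and variance at least $|u_p|^2/2$. So $|\E e^{iY_p}|\le e^{-|u_p|^2/6}$. By A6, the sum of $|u_p|^2$ over these primes is at least $cV|a_0|^2-O(1)$. Fourier inversion shows that $S'$ has a density bounded by a constant times
$$\int_{|a|\le\sqrt G}\frac{e^{-cV|a_0|^2}\,da}{(1+|a|)^{6J+2}}+\int_{|a|>\sqrt G}\frac{da}{(1+|a|)^{6J+2}}\ll V^{-J}.$$
The same holds for $S''$, using the ranges $(G^{1/4},G^{1/3}]$ and $(2H,4H]$.

Consider the norm $|(z,z_1,z_2)|_*=|z|/\sqrt V+|z_1|+|z_2|$. By A6, \eqref{powers} and \eqref{Hoeffding}, every fixed moment of $|S'|_*$ and $|S''|_*$ is $O(1)$. Since $S'$ and $S''$ are independent, the density of $S$ at $b$ is
$$\ll V^{-J}\big(\P(|S'|_*\ge|b|_*/2)+\P(|S''|_*\ge|b|_*/2)\big)\ll\omega(b).$$
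For $P^\lo$ the same proof applies with $H=\frac14\log y$ and $a_1=a_2=0$.
\end{proof}

Let $\varphi$ be a height function with direction $\eb$. Let $\K\ge0$ be constant on lines parallel to $\eb$ and have integral $O(1)$ over every unit ball. Integrating first along $\eb$, and then over unit cubes in $\eb^\perp$, we get
\begin{equation}\label{slab}
\int_{\R^{2J}}F(\varphi(z))(1+\K(z))\,\omega_1(z)\,dz\ll V^{-1/2}\int_\R F(s)\,ds\qquad(F\ge0).
\end{equation}
Translates of height functions are height functions. So for $G>(\log T)^{3/4}$ we have
\begin{equation}\label{slab low}
\E F(\varphi(P^\lo+b))\ll V^{-1/2}\int_\R F(s)\,ds\qquad\text{uniformly in }b\in\R^{2J}.
\end{equation}
We also note that
\begin{equation}\label{moderate}
w(a+b)\ll w(a)(1+|b|)^6.
\end{equation}
For a function $\psi$ on $\R^m$ put $\psi_\Delta(b)=\Delta^m\psi(\Delta b)$ and $\widehat\psi(v)=\int\psi(b)e^{-iv\cdot b}\,db$.

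\begin{lem}\label{lem kernel}
Let $\psi$ be a fixed Schwartz function on $\R^{6J}$ with $\widehat\psi$ supported in $|v|\le\frac12$. If $|H|\le w$, then $|\nabla^n(H*\psi_\Delta)|\ll\Delta^nw$ uniformly in $n\ge0$. The same holds on $\R^{2J}$ with the weight $(1+|\varphi|)^{-2}$.
\end{lem}

\begin{proof}
For unit vectors $e_1,\dots,e_n$, the derivatives of any fixed order $r$ of $\widehat\psi(v)\prod_i(e_i\cdot v)$ are $\ll_r(n+1)^r2^{-n}\ll_r1$. Hence $\int|\partial_{e_1}\cdots\partial_{e_n}\psi(b)|(1+|b|)^6\,db\ll1$. Now use \eqref{moderate}.
\end{proof}

\subsection{Proof of Theorem \ref{thm mean}}
Fix $\psi\ge0$ as in Lemma \ref{lem kernel}, with integral $1$ and positive on the closed unit ball. Put $\tilde w=w*\psi_\Delta$. Then $\tilde w\asymp w$, and $\tilde w$ satisfies the hypothesis of (i).

\emph{Blocks.} For $k\ge0$ with $2^{k-1}<\log x$, let $S_k$ be the part of $S$ with $2^{k-1}<\log n\le2^k$, and let $S_k^*$ consist of its last two components. Put
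$$\lambda_k=\frac{2^k}G,\qquad\nu_k=\max\{\lambda_k,\lambda_k^{-1}\}^{1/2},\qquad D_k=2\bigg\lceil\frac{\theta N}{\lambda_k\nu_k}\bigg\rceil.$$
Then
\begin{equation}\label{budget}
\sum_k\nu_k^{-1}\le7,\qquad\sum_k2^k(D_k+6)\le46\theta\log T.
\end{equation}
By A6, \eqref{powers} and \eqref{Hoeffding}, for $q\ge1$ we have
\begin{equation}\label{block moments}
\|S_k\|_q\ll\sqrt q\,e^{-\lambda_k/4},\qquad\|S_k^*\|_q\ll\sqrt q\,\lambda_ke^{-\lambda_k/4}.
\end{equation}

\emph{Pointwise inequalities.} Regard the $S_k$ as fixed vectors, and consider the commuting operators
$$\tau_kf(a)=f(a+S_k),\qquad \Tc_k=\sum_{n<D_k}\frac{(S_k\cdot\nabla)^n}{n!},\qquad R_k=\tau_k-\Tc_k.$$
For a set $A$ of indices let $S_A=\sum_{k\in A}S_k$ and $R_A=\prod_{k\in A}R_k$. The integral form of Taylor's remainder and \eqref{moderate} give, for $A\ne\emptyset$ and $f\in\{\Psi,\tilde w\}$,
\begin{equation}\label{remainder}
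|R_Af(a)|\le C_1\tilde w(a)\prod_{k\in A}r_k,\qquad r_k:=\frac{(\Delta|S_k|)^{D_k}}{D_k!}(2+2|S_k|^2)^3,
\end{equation}
where $C_1$ does not depend on $A$. By \eqref{budget} we can fix $C_2$ so large that
$$C_1\bigg(\prod_k\Big(1+\frac1{C_2\nu_k}\Big)-1\bigg)\le\frac14.$$
Put $u_k=C_2\nu_kr_k$ and $u_A=\prod_{k\in A}u_k$, and define
$$\Ec=\sum_{A\ne\emptyset}u_A\tilde w(S-S_A),\qquad\Tc f=\Big(\prod_k\Tc_k\Big)f(0),\qquad W=\Big(\prod_k(\Tc_k+u_k)\Big)\tilde w(0).$$
Expanding $\prod_k(\tau_k-R_k)$ and using \eqref{remainder}, we find that
\begin{equation}\label{sandwich 1}
|\Tc f-f(S)|\le\Ec/4\qquad(f\in\{\Psi,\tilde w\}).
\end{equation}
Similarly $W=\sum_A\big(\prod_{k\in A}(u_k-R_k)\big)\tilde w(S-S_A)$. By \eqref{remainder} and the choice of $C_2$, the function $\prod_{k\in A}(u_k-R_k)\tilde w$ differs from $u_A\tilde w$ by at most $u_A\tilde w/4$. Therefore
\begin{equation}\label{sandwich 2}
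|W-\tilde w(S)-\Ec|\le\Ec/4,\qquad\text{and so}\qquad\Ec/2\le W-\Tc\tilde w\le3\Ec/2.
\end{equation}
In particular $W\ge\tilde w(S)\gg w(S)$.

Since $D_k$ is even, $W$, $\Tc\tilde w$ and $\Tc\Psi-\Psi(0)$ are polynomials of degree at most $D_k+6$ in the real coordinates of $S_k$. The coefficients of each such coordinate have absolute sum $O(e^{2^k})$. Moreover $w(0)\le1$, $\nu_k\le\log T$, and there are $O(\log\log T)$ blocks. So the coefficients of the three polynomials have absolute sum at most
$$C\prod_kC\nu_ke^{C\Delta}e^{2^k(D_k+6)}\le T^{46\theta+o(1)}.$$
By \eqref{budget} they are short. Now \eqref{short} and \eqref{sandwich 2} give $\E_T\Ec\ll\E\Ec+T^{-1/2}$, and then \eqref{sandwich 1} gives
\begin{equation}\label{compare}
\E_T\Psi(S)-\E\Psi(S)\ll\E\Ec+T^{-1/2}.
\end{equation}

\emph{The size of $\Ec$.} Let $q_k=56\nu_k$, so that $\sum1/q_k\le\frac18$. By \eqref{block moments}, the Cauchy--Schwarz inequality and $D!\ge(D/e)^D$,
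$$\|u_k\|_{q_k}\ll\nu_k^4\bigg(\frac{C\Delta^2\nu_ke^{-\lambda_k/2}}{D_k}\bigg)^{D_k/2}\le\nu_k^4\bigg(\frac{Cc_0^2}\theta\max\{1,\lambda_k^2\}e^{-\lambda_k/2}\bigg)^{D_k/2}.$$
Here $C$ does not depend on $c_0$. We fix $c_0$ so small that the last bracket is at most $e^{-(1+\lambda_k)/4}$. If $\lambda_k\le1$, then $D_k\ge2\theta N\nu_k$. If $\lambda_k\ge1$, then $D_k\lambda_k\ge\max\{2\theta N/\nu_k,2\nu_k^2\}$. In both cases $D_k(1+\lambda_k)\gg\sqrt N+\nu_k$, so $\|u_k\|_{q_k}\ll e^{-c(\sqrt N+\nu_k)}$. By H\"older's inequality, for any set $B$ of indices,
\begin{equation}\label{uA}
\bigg\|\sum_{A\cap B\ne\emptyset}u_A\bigg\|_8\le\sum_{k\in B}\|u_k\|_{q_k}\prod_{l\ne k}(1+\|u_l\|_{q_l})\ll e^{-c\sqrt N}\sum_{k\in B}e^{-c\nu_k}.
\end{equation}

Call $k$ low if $2^k\le\log y$, and high otherwise. Since $Y<y$, the vector $S_k$ is high when $k$ is high. Put $\Omega^\lo=(1+\sum_{k\text{ low}}|S_k^*|)^4$, and define $\Omega^\hi$ likewise. By \eqref{block moments} all their fixed moments are $O(1)$, and for every $A$,
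$$\tilde w(S-S_A)\ll(1+|\varphi(S-S_A)|)^{-2}\,\Omega^\lo\Omega^\hi.$$
Hence $\|\Ec\|_2\ll e^{-c\sqrt N}$ and $\|W\|_2\ll1$. With \eqref{compare} this proves (i) for $\varphi=0$. It also proves (i) when $G\le(\log T)^{3/4}$, since then $e^{-c\sqrt N/2}\ll V^{-1/2}$.

Suppose that $G>(\log T)^{3/4}$. For low $k$ we have $\lambda_k\le(\log T)^{-1/4}$ and $\nu_k\ge(\log T)^{1/8}$, and so $\|\Omega^\lo-1\|_4\ll(\log T)^{-1/4}$. Applying \eqref{uA} also with $B$ the set of low indices, we get
$$\Ec\ll\Omega^\hi\sum_{\substack{A\ne\emptyset\\ \text{all }k\in A\text{ high}}}\frac{u_A}{(1+|\varphi(S-S_A)|)^2}+\Ec',\qquad\|\Ec'\|_2\ll\frac{e^{-c\sqrt N}}{(\log T)^{1/4}}.$$
In the sum, $\Omega^\hi u_A$ is high, and the first component of $S-S_A$ is $P^\lo$ plus a high vector. We average over the primes $p\le y$ by \eqref{slab low}, and then use \eqref{uA}. For high $F\ge0$ this gives
$$\E[\Ec F]\ll e^{-c\sqrt N}V^{-1/2}\|F\|_2.$$
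The same argument with $A=\emptyset$ gives $\E[\tilde w(S)F]\ll V^{-1/2}\|F\|_2$. Part (i) follows on taking $F=1$, and part (iii) follows from \eqref{sandwich 2}.

For (ii), note that $H_1\ll H_2*\psi_\Delta$. By Lemma \ref{lem kernel}, part (i) applies to $\Delta^{-1}H_2*\psi_\Delta$. Finally, Lemma \ref{lem density} and the bound $\omega(a+b)\ll\omega(a)(1+|b|)^C$ give $\E(H_2*\psi_\Delta)(S)\ll\int H_2\,\omega$. \qed

\section{Approximation of $\log L$}\label{sec approx}

Let $\rho=\beta+i\gamma$ run over the zeros of $L_1,\dots,L_J$ with $0\le\beta\le1$, counted with multiplicity. Define
$$Z(t):=\sum_\rho x^{|\beta-1/2|}\phi((t-\gamma)\log T),\qquad\phi(u):=\frac{\log(2+1/|u|)}{(1+|u|)^3}.$$

\begin{thm}\label{thm approx}
We have $\E_TZ\ll1$. There is a function $U(t)\ge0$ with $\E_TU\ll(\log T)^{-9}$ such that, for almost all $t\in[T,2T]$,
\begin{equation}\label{approx 0}
|\Lv(\sigma_T+it)-P|\ll e^{-\theta N/2}Z(t)+U(t).
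\end{equation}
If moreover no zero satisfies both $\beta\ge\frac12+\frac1{2G}$ and $|t-\gamma|\le1/\log T$, then
\begin{equation}\label{approx 1}
\bigg|\frac1G\frac d{dt}\Lv(\sigma_T+it)-P_1\bigg|\ll Ne^{-\theta N/2}Z(t)+U(t).
\end{equation}
\end{thm}

This suffices for Theorems \ref{thm disc} and \ref{thm TV}. For Theorem \ref{thm zeta} we must also know that $Z(t)$ is not unusually large when $P$ is close to a given boundary.

\begin{thm}\label{thm local}
Let $J=1$, $L_1=\zeta$ and $G>(\log T)^{3/4}$. Then $Z=Z_1+Z_2$ with $Z_1,Z_2\ge0$, where $\E_TZ_2\ll1/\log T$ and, for every height function $\varphi$,
$$\E_T\big[Z_1^2\,(1+|\varphi(P)|)^{-2}\big]\ll V^{-1/2}.$$
\end{thm}

Both proofs use the entire function $\tilde g(z)=-\int_{1/2}^1g'(u)e^{uz}\,du$. It satisfies $\tilde g(0)=1$,
\begin{equation}\label{g decay}
\tilde g(z)\ll_B\max\{e^{\re z},e^{\re z/2}\}(1+|z|)^{-B}
\end{equation}
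for every $B>0$, and
\begin{equation}\label{Mellin}
\frac1{2\pi i}\int_{\re z=a}\tilde g(z)e^{-uz}\frac{dz}z=\begin{cases}g(u)&\text{if }a>0,\\g(u)-1&\text{if }a<0.\end{cases}
\end{equation}

\subsection{Lemmas}
In this subsection we work under the assumptions of Theorem \ref{thm local}. Put $\ell=\log T$, $R_0=\lfloor\sqrt\ell\rfloor$, $\vartheta=\frac1{100}$ and
$$M(s):=\sum_n\frac{\mu(n)}{n^s}\,g\bigg(\frac{\log n}{\vartheta\ell}\bigg),\qquad\langle F\rangle:=\sqrt V\,\E_T[w(S)F].$$
Let $W$ be as in Theorem \ref{thm mean}(iii). That result and \eqref{short} show that $\langle1\rangle\ll1$. We quote Selberg's twisted second moment \cite[Lemma 6]{Sel}, in a weak form of the explicit version in \cite[Section 3]{Sim}.

\begin{lem}\label{lem Selberg}
Uniformly for $\frac12<\sigma\le\frac34$ and coprime $m,n$ with $mn\le T^{1/10}$,
$$\E_T\bigg[|\zeta(\sigma+it)|^2\Big(\frac mn\Big)^{-it}\bigg]=\frac{\zeta(2\sigma)}{(mn)^\sigma}+\frac{\zeta(2-2\sigma)}{(mn)^{1-\sigma}}\,\E_T\Big(\frac t{2\pi}\Big)^{1-2\sigma}+O(mnT^{-1/5}).$$
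\end{lem}

For $\re z>0$ put $\Lambda(z,z')=(2+|z-z'|)/\min\{1,\re z\}$.

\begin{lem}\label{lem mollified}
Let $s=\frac12+z/\ell$ and $s_0=\frac12+z_0/\ell$, where $|z|,|z_0|\le10R_0$, $\re z>0$ and $\re z_0\ge1$. Then
$$\big\langle|\zeta(s+it)M(s_0+it)|^2\big\rangle\ll\Lambda(z,z_0)^C,\qquad\big\langle|\zeta(s_0+it)M(s_0+it)-1|^2\big\rangle\ll e^{-\vartheta\re z_0/2}.$$
\end{lem}

\begin{proof}
We first show that for $\delta\in\{0,1\}$,
\begin{equation}\label{transfer}
\E_T\big[W|\zeta(s+it)M(s_0+it)-\delta|^2\big]\le\E\big[W|\zeta(s,\X)M(s_0,\X)-\delta|^2\big]+O(T^{-1/10}),
\end{equation}
where $M(s_0,\X)$ is $M(s_0)$ twisted by $\X(n)$. Write $s=\sigma+i\tau$ and $W|M(s_0,\X)|^2=\sum c_{m,n}\X(m)\overline{\X(n)}$ with $m,n$ coprime. Here $mn\le T^{1/40}$ and $\sum|c_{m,n}|\le T^{1/40}$. We apply Lemma \ref{lem Selberg} after a shift by $\tau$. By the convexity bound, moving the endpoints has an acceptable cost. The first main terms add up to $\E[W|\zeta(s,\X)M(s_0,\X)|^2]$. The second add up to a positive multiple of
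$$\zeta(2-2\sigma)\sum c_{m,n}(m/n)^{i\tau}(mn)^{\sigma-1}.$$
The last sum is the integral of $W|M(s_0,\X)|^2\ge0$ against the product of the Poisson measures at the points $p^{\sigma-1+i\tau}$. As $\zeta(2-2\sigma)<0$, this contribution is at most $0$. For the cross term, the approximation $\zeta(s+it)=\sum_{a\le T}a^{-s-it}+O(T^{-1/2})$ from \cite[Theorem 4.11]{Ti} gives
$$\E_T[\zeta(s+it)(m/n)^{-it}]=\E[\zeta(s,\X)\X(m)\overline{\X(n)}]+O(nT^{-1/2}).$$
Together with \eqref{short} this proves \eqref{transfer}.

Next let $s'=\frac12+z'/\ell$ with $\re z'\ge\frac12$, and put $\Lambda=\Lambda(z,z')$. We claim that
\begin{equation}\label{ratio}
\E\big[W|\zeta(s,\X)/\zeta(s',\X)|^2\big]\ll\Lambda^CV^{-1/2}.
\end{equation}
Indeed, $\log|\zeta(s,\X)/\zeta(s',\X)|$ is a sum of independent variables $Y_p$ with mean zero, and
$$|Y_p|\ll p^{-\frac12-\frac{\min\{1,\re z\}}{2\ell}}\min\bigg\{1,\frac{|z-z'|\log p}\ell\bigg\}.$$
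By Mertens' estimates, $\sum_p\|Y_p\|_\infty^2\ll\log\Lambda$ and $\sum_{p\le y}\|Y_p\|_\infty^2\ll\Lambda^2/\ell$. Let $F^\lo$ and $F^\hi$ be the products of $e^{2Y_p}$ over $p\le y$ and over $p>y$. From \eqref{Hoeffding} and $|e^u-1|\le|u|e^{|u|}$ we get $\|F^\hi\|_4\ll\Lambda^C$ and $\|F^\lo-1\|_4\ll\Lambda^C\ell^{-1/2}$. The left side of \eqref{ratio} is at most $\E[WF^\hi]+\|W\|_2\|F^\hi\|_4\|F^\lo-1\|_4$, so the claim follows from Theorem \ref{thm mean}(iii).

By \eqref{Mellin} and a comparison of coefficients in $L^2(\P)$, the integral
$$\frac1{2\pi i}\int_{\re u=a}\frac{\tilde g(\vartheta u)}{\zeta(s_0+u/\ell,\X)}\frac{du}u$$
equals $M(s_0,\X)$ for $a=1$, and equals $M(s_0,\X)-1/\zeta(s_0,\X)$ for $a=-\frac12\re z_0$. Multiply by $\zeta(s,\X)$ in the first case and by $\zeta(s_0,\X)$ in the second. Minkowski's inequality in $L^2(W\,d\P)$, with \eqref{ratio} and \eqref{g decay}, bounds the expectation on the right of \eqref{transfer} by $O(\Lambda(z,z_0)^CV^{-1/2})$ if $\delta=0$, and by $O(e^{-\vartheta\re z_0/2}V^{-1/2})$ if $\delta=1$ and $s=s_0$. The term $T^{-1/10}$ is smaller, because $\re z_0\le10R_0$. Since $w(S)\ll W$, the lemma follows.
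\end{proof}

\begin{lem}\label{lem count}
For an integer $a$ with $|a|\le2R_0$, let $n_a(t)$ be the sum of $x^{|\beta-1/2|}$ over the zeros with $|\beta-\frac12|\ell\le R_0$ and $|(\gamma-t)\ell-a|\le1$. Then $\langle n_a^2\rangle\ll1$.
\end{lem}

\begin{proof}
Let $\zeta_t(z)=\zeta(\frac12+it+(z+ia)/\ell)$, and define $M_t(z)$ similarly. Let $r(t)\le R_0+1$ be the least integer $r\ge3$ such that $|\zeta_tM_t-1|\le\frac12$ at all points with $r\le\re z\le R_0$ and $|\im z|\le1$. If $r(t)=r>3$, this inequality fails at some point with $r-1\le\re z\le r$ and $|\im z|\le1$. By subharmonicity, the integral of $|\zeta_tM_t-1|^2$ over $[r-2,r+1]\times[-2,2]$ is then $\gg1$. So Lemma \ref{lem mollified} gives
\begin{equation}\label{r tail}
\langle\mathbf 1_{r(t)=r}\rangle\ll e^{-\vartheta r/2}\qquad(3\le r\le R_0+1).
\end{equation}

Suppose that $r(t)=r\le R_0$. By the symmetry $z\mapsto-\bar z$, the zeros of $\zeta_t$ counted by $n_a(t)$ have $|\re z|<r$, so they lie in $|z-r|\le3r$. Also $|\zeta_t(r)M_t(r)|\ge\frac12$. Jensen's formula gives
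$$n_a(t)\ll e^{\theta r}(1+I_r(t)),$$
where $I_r(t)$ is the mean of $\log^+|\zeta_t(z)M_t(r)|$ over $|z-r|=6r$. For $\re z<0$ on this circle, the functional equation gives $|\zeta_t(z)|\ll e^{|\re z|}|\zeta_t(-\bar z)|$. Using the first bound of Lemma \ref{lem mollified} and $(\log^+u)^4\ll(\log\Lambda)^4+u^2\Lambda^{-C}$, we get on the whole circle
$$\big\langle(\log^+|\zeta_t(z)M_t(r)|)^4\big\rangle\ll r^4+\log^4(2+1/|\re z|).$$
Hence $\langle I_r^4\rangle\ll r^4$. If $r(t)=R_0+1$, we use the trivial bound $n_a(t)\ll e^{\theta R_0}\ell$. By \eqref{r tail} and the Cauchy--Schwarz inequality,
$$\langle n_a^2\rangle\ll\sum_{r\le R_0}r^2e^{2\theta r-\vartheta r/4}+\ell^2e^{2\theta R_0-\vartheta R_0/2}\ll1.\qedhere$$
\end{proof}

\subsection{Proof of Theorems \ref{thm approx} and \ref{thm local}}
Let $L$ be one of the $L_j$, and put $F(s)=\sum_n\beta_L(n)g(\log n/\log x)n^{-s}$. Let $s=\sigma+it$, where $\sigma\ge\frac12$ and $t\in[T,2T]$ is not the ordinate of a zero. By \eqref{Mellin},
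$$F'(s)=\frac1{2\pi i}\int_{\re z=2}\frac{L'}L(s+z)\,\tilde g(z\log x)\frac{dz}z.$$
As usual, A1--A4 imply that $L$ has $O(\log(|u|+2))$ zeros $\rho$ with $|\gamma-u|\le1$. They also allow us to move the contour to a fixed line $\re(s+z)=-a$ with $1<a<2$, on which $L'/L\ll\log(|\im(s+z)|+2)$. By \eqref{g decay}, the new integral, the possible pole and the finitely many trivial zeros crossed contribute $O(x^{-\sigma/2})$. Thus
\begin{align*}
\frac{L'}L(s)-F'(s)&=\sum_{L(\rho)=0}\frac{\tilde g((\rho-s)\log x)}{s-\rho}+O(x^{-\sigma/2})\\
&\ll x^{-(\sigma-1/2)/2}\sum_\rho\frac{x^{|\beta-1/2|}}{|s-\rho|\,(1+|t-\gamma|\log T)^3}+x^{-\sigma/2}.
\end{align*}
At $\sigma=\sigma_T$, the vector with components $F(s)$ differs from $P$ only by terms $n=p^r>Y$ with $r\ge2$. By \eqref{powers} and the mean value theorem for Dirichlet polynomials, this difference and its derivative have mean square $O((\log T)^{-18})$. Let $U(t)$ be the sum of their moduli and $x^{-1/4}$. Under the hypothesis of \eqref{approx 1} we have $|\sigma_T+it-\rho|\ge1/(2\log T)$, and \eqref{approx 1} follows. To get \eqref{approx 0} we integrate over $\sigma\ge\sigma_T$, using
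$$\int_{\sigma_T}^\infty\frac{x^{-(\sigma-1/2)/2}}{|\sigma+it-\rho|}\,d\sigma\ll e^{-\theta N/2}\log\bigg(2+\frac1{|t-\gamma|\log T}\bigg).$$

By A3, A5 and $\theta\le\kappa/2$, for $u\ge0$ we have
\begin{equation}\label{density}
\sum_{\substack{T/2\le\gamma\le3T\\|\beta-1/2|\log T\ge u}}x^{|\beta-1/2|}\ll e^{-\kappa u/2}\,T\log T.
\end{equation}
The zeros with $\gamma\notin[T/2,3T]$ contribute $O(1/T)$ to $Z(t)$. As $\phi$ is integrable, the case $u=0$ gives $\E_TZ\ll1$. This proves Theorem \ref{thm approx}.

For Theorem \ref{thm local}, let $Z_1(t)$ be the part of $Z(t)$ with $|\beta-\frac12|\ell\le R_0$ and $|\gamma-t|\ell\le R_0$. By \eqref{density}, $\E_TZ_2\ll e^{-\kappa R_0/2}+R_0^{-2}\ll1/\ell$. Divide $[T,2T]$ into intervals $I$ with lengths between $1/(2\ell)$ and $1/\ell$. The function $w_0(t)=(1+|\varphi(P)|)^{-2}$ is Lipschitz, with $|dw_0/dt|\ll G|P_1|w_0\le\ell w(S)$. So
$$\max_Iw_0\ll\ell\int_Iw(S)\,dt.$$
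Since $\phi$ is locally square integrable, Minkowski's inequality gives, for every $t\in I$,
$$\bigg(\ell\int_IZ_1(u)^2\,du\bigg)^{1/2}\ll n(t):=\sum_{|a|\le2R_0}\frac{n_a(t)}{(1+|a|)^3}.$$
Therefore $\int_Iw_0Z_1^2\,dt\ll\int_Iw(S)n(t)^2\,dt$. Summing over $I$ and using Lemma \ref{lem count}, we obtain $\E_T[w_0Z_1^2]\ll V^{-1/2}\langle n^2\rangle\ll V^{-1/2}$. \qed

\section{Discrepancy}\label{sec disc}

The main step is a discrepancy bound for the Dirichlet polynomial $P$.

\begin{pro}\label{pro P}
For every convex height function $\varphi$,
$$\P_T(\varphi(P)\le0)=\P(\varphi(P)\le0)+O(N^{-3/4}V^{-1/2}).$$
\end{pro}

Its proof uses that the curvature of a convex surface is bounded on average.

\begin{lem}\label{lem smooth}
Let $\varphi$ be a convex height function with direction $\eb$. There are smooth height functions $\varphi_-\le\varphi\le\varphi_+$ with direction $\eb$, and a smooth $\K\ge0$ which is constant along $\eb$ and has integral $O(1)$ over unit balls, such that
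\begin{gather*}
\varphi_+-\varphi_-\ll\K/\Delta^2,\qquad|\nabla^2\varphi_\pm|\ll\K\ll\Delta,\qquad|\nabla\K|\ll\Delta\K,\\
\K(z+b)\ll\K(z)(1+\Delta|b|)^{2J+2}.
\end{gather*}
\end{lem}

\begin{proof}
The Laplacian of $\varphi$ is a positive measure $\mu$, invariant under translation along $\eb$. Since $\nabla\varphi$ is bounded, testing against a bump function gives $\mu(B(z,r))\ll r^{2J-1}$ for every ball $B(z,r)$. Put
$$\K(z)=\Delta^{2J}\int(1+\Delta^2|z-b|^2)^{-J-1}\,d\mu(b).$$
The properties involving $\K$ alone follow from this formula and the bound for $\mu$, and so does $|\nabla^2\K|\ll\Delta^2\K$.

Let $\varphi_+=\varphi*\psi_\Delta$, where now $\psi\ge0$ is smooth, radial, supported in the unit ball and of integral $1$. Then $\varphi_+$ is a convex height function. Its Hessian is bounded by its trace, which is $\mu*\psi_\Delta\ll\K$. The mean $m(r)$ of $\varphi$ over the sphere of radius $r$ about $z$ is convex and nondecreasing in $r$, with $m(0)=\varphi(z)$. By Green's formula,
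$$0\le m(r)-\varphi(z)\le rm'(r)\ll r^{2-2J}\mu(B(z,2r)).$$
(If $\varphi$ is not smooth, the resulting bound for $m(r)-\varphi(z)$ follows by mollification.) Taking $r=1/\Delta$ gives $0\le\varphi_+-\varphi\le C\K/\Delta^2$. We may therefore take $\varphi_-=\varphi_+-C\K/\Delta^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro P}]
By Lemma \ref{lem density} and integration along $\eb$ as in \eqref{slab},
$$\P(\varphi_-(P)\le0<\varphi_+(P))\ll\Delta^{-2}V^{-1/2}.$$
So it suffices to prove the estimate for $\varphi_+$ and $\varphi_-$. From now on $\varphi$ denotes one of these, and $w$ is defined with this $\varphi$.

Fix an even real Schwartz function $k$ on $\R$, of integral $1$, with $\widehat k$ supported in $[-c,c]$, where $c|\nabla\varphi|\le\frac15$. Put
$$h(s)=\int_s^\infty k(u)\,du,\qquad r(s)=\mathbf 1_{s\le0}-h(s),\qquad R(s)=\int_{-\infty}^sr(u)\,du.$$
The function $r$ decays rapidly and is odd away from $0$, so $R$ also decays rapidly. We treat separately the two terms of $\mathbf 1_{\varphi\le0}=h(\Delta\varphi)+r(\Delta\varphi)$.

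\emph{The smooth term.} Let $\chi$ be an even real Schwartz function on $\R^{2J}$ such that $\widehat\chi=1$ for $|v|\le\frac14$ and $\widehat\chi=0$ for $|v|\ge\frac12$. Let $\Psi=h(\Delta\varphi)*\chi_\Delta$. Since $|\nabla h(\Delta\varphi)|\ll\Delta(1+|\varphi|)^{-2}$, Lemma \ref{lem kernel} and Theorem \ref{thm mean}(i) give
$$\E_T\Psi(P)=\E\Psi(P)+O(e^{-c\sqrt N}V^{-1/2}).$$
For fixed $z$, the bounded function $b\mapsto h(\Delta\varphi(z)+\Delta b\cdot\nabla\varphi(z))$ has spectrum in $|v|\le\Delta/5$. It is therefore unchanged by convolution with $\chi_\Delta$, and
$$\Psi(z)-h(\Delta\varphi(z))=\int\big[h(\Delta\varphi(z+b))-h(\Delta\varphi(z)+\Delta b\cdot\nabla\varphi(z))\big]\chi_\Delta(b)\,db.$$
By Lemma \ref{lem smooth}, the two arguments of $h$ differ by $O(\Delta|b|^2\K(z)(1+\Delta|b|)^{2J+2})$. Between them we have $|h'|\ll(1+\Delta|\varphi(z)|)^{-2}(1+\Delta|b|)^2$. Hence
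$$|\Psi-h(\Delta\varphi)|\ll\frac\K{\Delta(1+\Delta|\varphi|)^2}.$$
We apply Theorem \ref{thm mean}(ii), with $H_1=H_2$ equal to the right side, and then \eqref{slab}. This yields
\begin{equation}\label{smooth term}
\E_Th(\Delta\varphi(P))=\E h(\Delta\varphi(P))+O(\Delta^{-2}V^{-1/2}).
\end{equation}

\emph{The remaining term.} Let a prime denote $G^{-1}d/dt$. Put
$$f=\varphi(P),\qquad\epsilon(z)=\Delta^{-1/2}+\K(z)/\Delta,\qquad q=\frac{f'}{f'^2+\epsilon^2}=\re\frac1{f'+i\epsilon},$$
where $\epsilon$ is evaluated at $P$. Then $f'=\nabla\varphi(P)\cdot P_1$, and Lemma \ref{lem smooth} gives
$$\epsilon^2\ll\frac{1+\K}\Delta,\qquad|q'|\le\frac{|f''|+|\epsilon'|}{f'^2+\epsilon^2}\ll\frac{(1+\K)(1+|P_1|+|P_2|)^2}{f'^2+\epsilon^2}.$$
For almost all $t$ we have the identity
\begin{equation}\label{parts}
r(\Delta f)=r(\Delta f)\frac{\epsilon^2}{f'^2+\epsilon^2}-\frac{R(\Delta f)q'}\Delta+\frac{(R(\Delta f)q)'}\Delta.
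\end{equation}
Since $|q|\le\Delta^{1/2}$, the last term has mean $O(1/T)$. So $\E_Tr(\Delta f)\ll\E_TH_1(S)+1/T$, where for $i=1,2$,
$$H_i(z,z_1,z_2)=\frac{(1+\K(z))(1+|z_1|+|z_2|)^{2i}}{\Delta(1+\Delta|\varphi(z)|)^2\big((\nabla\varphi(z)\cdot z_1)^2+\epsilon(z)^2\big)}.$$
Suppose that $(z,z_1,z_2)$ moves by at most $1/\Delta$. Then $1+\K$, $\epsilon$, $1+\Delta|\varphi|$ and $1+|z_1|+|z_2|$ change by bounded factors, while $\nabla\varphi(z)\cdot z_1$ changes by
$$O\big((1+\K|z_1|)/\Delta\big)=O\big(\epsilon(1+|z_1|)\big).$$
Also $H_2\ll(1+\K)w\ll\Delta w$. Thus Theorem \ref{thm mean}(ii) applies to $H_1$ and $H_2$. We have $|\nabla\varphi|\ge\eb\cdot\nabla\varphi=1$. Integrating in $z_1$ first in the direction of $\nabla\varphi(z)$, we get
$$\int_{\R^{2J}}\frac{(1+|z_1|)^{-2J-1}\,dz_1}{(\nabla\varphi(z)\cdot z_1)^2+\epsilon(z)^2}\ll\frac1{\epsilon(z)}\le\Delta^{1/2}.$$
By \eqref{slab},
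$$\int H_2\,\omega\ll\Delta^{-1/2}\int\frac{(1+\K(z))\,\omega_1(z)}{(1+\Delta|\varphi(z)|)^2}\,dz\ll\Delta^{-3/2}V^{-1/2}.$$
Therefore $\E_Tr(\Delta\varphi(P))\ll\Delta^{-3/2}V^{-1/2}$.

The flow $\X(n)\mapsto\X(n)n^{-it}$ preserves $\P$. Integrating \eqref{parts} along this flow and taking expectations, we get the same bound for $\E r(\Delta\varphi(P))$. With \eqref{smooth term} and $\Delta\asymp\sqrt N$, this proves the proposition.
\end{proof}

The next lemma reduces general convex sets to convex height functions.

\begin{lem}\label{lem reduce}
We have
$$\D^*(\sigma_T)\le3^{2J}\sup_\varphi|\Phi_T(\{\varphi\le0\})-\Phrand(\{\varphi\le0\})|,$$
where $\varphi$ runs over the convex height functions with Lipschitz constant at most $\sqrt{2J}$.
\end{lem}

\begin{proof}
By inner regularity, and since the convex hull of a compact set is compact, it suffices to consider nonempty compact convex sets $\mathcal B$. For any convex set $\mathcal C$ and vector $v\ne0$, restriction to lines parallel to $v$ shows that
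$$\mathbf 1_{\mathcal C}=\mathbf 1_{\mathcal C+[0,\infty)v}+\mathbf 1_{\mathcal C-[0,\infty)v}-\mathbf 1_{\mathcal C+\R v}.$$
We use this for each coordinate vector in turn. It expresses $\mathbf 1_{\mathcal B}$ as a signed sum of $3^{2J}$ indicators of closed convex sets $\mathcal C$, each satisfying $\mathcal C+\mathcal O=\mathcal C$ for some closed orthant $\mathcal O$. The set $\mathcal C=\R^{2J}$ contributes nothing. Otherwise let $-\eb$ be the unit vector on the diagonal of $\mathcal O$, and put $\varphi(z)=\min\{s:z-s\eb\in\mathcal C\}$. This function is finite and convex, $\varphi(z+s\eb)=\varphi(z)+s$, and $\mathcal C=\{\varphi\le0\}$. Since $b-\sqrt{2J}|b|\eb\in\mathcal O$, we have $\varphi(z+b)\le\varphi(z)+\sqrt{2J}|b|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm disc}]
Let $\varphi$ be as in Lemma \ref{lem reduce}. If exactly one of $\varphi(z)$ and $\varphi(P)$ is positive, then $|\varphi(P)|\le C|z-P|$.

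We first treat the random model. Write $\Lv(\sigma_T,\X)-P=F_1+F_2$, where $F_1$ comes from the primes $p>\sqrt x$ and $F_2$ from the omitted higher powers. By A6 and \eqref{powers},
\begin{equation}\label{random tail}
\|F_1\|_2\ll e^{-\theta N/2},\qquad\|F_2\|_2\ll(\log T)^{-10}.
\end{equation}
It follows that
\begin{equation}\label{random cross}
\P(|\varphi(P)|\le C|F_1+F_2|)\ll N^{-1}V^{-1/2}.
\end{equation}
Indeed, outside an event of probability $O((\log T)^{-18})$ we have $|F_2|\le1/\log T$. If $G\le(\log T)^{3/4}$, the same holds for $F_1$, and we use Lemma \ref{lem density} and \eqref{slab}. If $G>(\log T)^{3/4}$, we condition on the primes $p>y$, which determine $F_1$, and use \eqref{slab low}.

By \eqref{random cross}, Proposition \ref{pro P} and Lemma \ref{lem reduce},
\begin{equation}\label{reduced}
\D^*(\sigma_T)\ll N^{-3/4}V^{-1/2}+\sup_\varphi\P_T\big(|\varphi(P)|\le C|\Lv(\sigma_T+it)-P|\big).
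\end{equation}
Proposition \ref{pro P} for $\varphi-\delta$ and $\varphi+2\delta$, together with \eqref{slab}, gives
\begin{equation}\label{thin}
\P_T(|\varphi(P)|\le\delta)\ll(\delta+N^{-3/4})V^{-1/2}\qquad(\delta>0).
\end{equation}
By Theorem \ref{thm approx} and Markov's inequality, the probability in \eqref{reduced} is therefore
$$\ll(\delta+N^{-3/4})V^{-1/2}+\big(e^{-\theta N/2}+(\log T)^{-9}\big)/\delta.$$
The choice $\delta=V^{1/4}(e^{-\theta N/4}+(\log T)^{-4})$ gives the stated bound with $c=\theta/4$. If $G\le c\log T/\log\log\log T$, then $e^{-cN/2}\le V^{-1/2}$, and the second term is absorbed by the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm zeta}]
By Theorem \ref{thm disc} we may assume that $G>(\log T)^{3/4}$. We bound the probability in \eqref{reduced} differently. By \eqref{thin} we may discard the $t$ with $|\varphi(P)|\le1/N$. For a small constant $c$ we may also discard those with $Z_2+U>c/N$, since they have probability $O(N/\log T)=O(N^{-1}V^{-1/2})$. For the remaining $t$ in the event, \eqref{approx 0} gives
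$$1+|\varphi(P)|\le2N|\varphi(P)|\ll Ne^{-\theta N/2}Z_1(t).$$
By Theorem \ref{thm local} and Chebyshev's inequality, this has probability
$$\ll N^2e^{-\theta N}V^{-1/2}\ll N^{-3/4}V^{-1/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm TV}]
Let $k$ be as in the proof of Proposition \ref{pro P}, and now put $h=\mathbf 1_{\mathcal B}*k_\Delta$ and $r=\mathbf 1_{\mathcal B}-h$. Then $|h^{(n)}|\ll\Delta^n$ uniformly in $n$. Convolving $\mathbf 1_{\mathcal B}$ with $\mathbf 1_{s>0}-\int_{-\infty}^sk_\Delta(u)\,du$ gives a primitive $R$ of $r$ with $|R|\ll1/\Delta$.

Let $f=\eb\cdot\Lv(\sigma_T+it)$. By \eqref{approx 0}, \eqref{random tail} and Theorem \ref{thm mean}(i) with $\varphi=0$,
$$\E_Th(f)=\E h(\eb\cdot\Lv(\sigma_T,\X))+O(1/N).$$
To bound $\E_Tr(f)$, remove from $[T,2T]$ the intervals $|t-\gamma|\le1/\log T$ for all zeros with $\beta\ge\frac12+\frac1{2G}$. By A5 there are $O(e^{-\kappa N/2}T\log T)$ of these intervals, and their union has probability $O(e^{-\kappa N/2})$. On the rest $f$ is smooth. Put $v=\eb\cdot P_1$ and $q=v/(v^2+\Delta^{-1})$. With the prime again denoting $G^{-1}d/dt$, we have almost everywhere
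$$r(f)=\frac{r(f)}{1+\Delta v^2}-R(f)q'-r(f)q\,(f'-v)+(R(f)q)'.$$
The first two terms are $O((1+|P_2|)/(1+\Delta v^2))$. By Theorem \ref{thm mean}(ii) with $\varphi=0$, they contribute $O(\Delta^{-1/2})$. The third contributes $O(1/N)$ by \eqref{approx 1}. The last gives boundary terms of total size $O(Ne^{-\kappa N/2}+1/T)$. Hence $\E_Tr(f)\ll N^{-1/4}$.

The same identity applies to the smooth stationary process $f=\eb\cdot\Lv(\sigma_T+it,\X)$, with no intervals removed. Here A6 and \eqref{powers} give $\|f'-v\|_2\ll e^{-\theta N/4}+(\log T)^{-9}$. So $\E r(\eb\cdot\Lv(\sigma_T,\X))\ll N^{-1/4}$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor CLT}]
Let $B=1+\frac32A$, and choose a large $T'$ with $\log T'/(\log\log T')^{2+B}=G(T)$. Then $\log\log T'\sim\log\log T$. Lee's formula \eqref{expansion} holds at height $T'$ with this value of $G$. Its main term, the box $\mathcal R_T$ and the measure $\Phrand$ depend only on $G$. By Theorem \ref{thm disc}, the discrepancy on the line $\frac12+\frac1G$ is $O((\log\log T)^{-B/2})$ both at height $T'$ and at height $T$. So \eqref{expansion} also holds at height $T$.
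\end{proof}

\end{document}
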